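\documentclass[12pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\Qtr}[1]{\Q^{\mathrm{tr},#1}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\rk}{rk}

\title[Universal forms beyond the Northcott property]{Universal quadratic forms over infinite number fields beyond the Northcott property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for every $d\geq 2$, there is no universal quadratic form over the compositum of all totally real fields of degree at most $d$. This was known for $d\leq 3$. We obtain the same conclusion for the compositum of all totally real Galois fields of degree $d$, for a set of $d$ of density one. Further, no classical universal form exists over any totally real subfield of the compositum of all fields of degree at most $d$, provided that its degree is divisible by every power of $2$. This follows from a criterion in which the Northcott property is replaced by conditions on unit signatures and on the valuations above one prime. An explicit binary form shows that the criterion fails for non-classical forms.
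\end{abstract}

\maketitle

\section{Introduction}

Lagrange's four square theorem is the first instance of a \emph{universal} quadratic form: a positive definite form over the ring of integers $\OO_K$ of a totally real field $K$ that represents all totally positive integers of $K$. Sums of squares are rarely universal \cite{Si}, but by \cite{HKK} every totally real number field has some universal form.

Daans, Kala, and Man \cite{DKM} discovered that this breaks down in infinite degree. Their main theorem says that a totally real field $K$ of infinite degree has no universal form, nor even a universal lattice, if $\OO_K$ has the \emph{Northcott property}. This means that for each $H$, only finitely many integers of $K$ have all their conjugates in $[-H,H]$.

To describe the consequences, let $\Q^{(d)}$ be the compositum of all number fields of degree at most $d$, let $\Qtr d$ be the compositum of the totally real ones, and let $\Q^{[d]}$ be the compositum of all totally real Galois fields of degree exactly $d$. Bombieri and Zannier \cite{BZ} proved the Northcott property for abelian extensions of bounded exponent. Hence no infinite subfield of $\Q^{[p]}$ or $\Q^{[p^2]}$, with $p$ prime, has a universal lattice \cite[Theorem 1.1]{DKM}. For $\Q^{(d)}$ itself, the Northcott property is open for every $d\geq3$; see \cite{SK,MTWY} for recent progress.

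A second obstruction comes from totally positive units. It rules out universal lattices over $\Q^{[d]}$ when $d$ is an odd multiple of $3$, and over $\Qtr2$ and $\Qtr3$ \cite{DKM,DKMWY}. Daans, Kala, Man, Widmer, and Yatsyna expected it to apply to $\Qtr d$ for all $d\geq2$, but noted the difficulty of constructing the units \cite[Section 4]{DKMWY}.

Our first theorem confirms this expectation. It also treats a much larger family of subfields of $\Q^{(d)}$ for \emph{classical} lattices, those whose bilinear form takes integral values. We write $2^\infty\mid[K:\Q]$ if every power of $2$ divides the degree of some number field in $K$.

\begin{thm}\label{thm:main}
Let $d\geq2$, and let $K$ be a totally real subfield of $\Q^{(d)}$.
\begin{enumerate}[(a)]
\item If $K$ contains $\Q^{[2]}$ or $\Q^{[3]}$, then $K$ has infinitely many square classes of totally positive units and no universal quadratic lattice. In particular, this holds for $K=\Qtr d$.
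\item If $2^\infty\mid[K:\Q]$, then $K$ has no classical universal quadratic lattice.
\end{enumerate}
\end{thm}

Theorem \ref{thm:general} is a more general version, which also covers many solvable extensions. From part (b) we deduce that there is no classical universal lattice over any infinite subfield of $\Q^{[2^k]}$, or over any infinite totally real Galois subfield of $\Q^{(6)}$ (Corollary \ref{cor:six}).

For the fields $\Q^{[d]}$, the results quoted above cover a set of degrees of density $1/6$. We reach density one.

\begin{thm}\label{thm:galois}
There is no universal quadratic lattice over $\Q^{[d]}$ if $d\geq2$ is even, a multiple of $3$, or a prime power. The same holds for all $d$ outside a set of natural density zero.
\end{thm}

Theorem \ref{thm:main}(b) rests on the following criterion, which makes no assumption about heights. We say that $K$ has \emph{units of all signatures} if every element of $K^\times$ is a unit times a totally positive element.

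\begin{thm}\label{thm:local}
Let $K$ be a totally real field of infinite degree with units of all signatures. Suppose that, for some prime $p$, all valuations of $K$ above $p$ are discrete and at least one of them has finite residue field. Then there is no classical universal quadratic lattice over $K$.
\end{thm}

The proof starts where that of \cite{DKM} ends. A universal lattice yields infinitely many integers with bounded conjugates, and their differences give elements of bounded absolute norm and arbitrarily large valuation. Among the elements of large valuation, we consider those of almost minimal norm. The Cauchy--Schwarz inequality confines them to finitely many square classes, whereas the valuations above $p$ show that they meet infinitely many.

To apply the criterion, we show that a totally real subfield of $\Q^{(d)}$ has at least as many square classes of totally positive units as each of its subfields (Proposition \ref{prop:exponent}). This gives Theorem \ref{thm:main}(a) without constructing new units. When $2^\infty\mid[K:\Q]$, it also shows that $K$ has either infinitely many such classes or units of all signatures.

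Daans, Kala, and Man first proved the unit obstruction for classical lattices, and that restriction was removed in \cite{DKMWY}. In Theorem \ref{thm:local} it cannot be removed. Fix an embedding $\overline\Q\hookrightarrow\overline\Q_{13}$.

\begin{thm}\label{thm:example}
Let $K$ be the intersection of $\Q_{13}$ with the maximal totally real extension of $\Q$ unramified at $13$. Then $K$ satisfies the hypotheses of Theorem \ref{thm:local}, and so it has no classical universal lattice. Nevertheless, $X^2+\sqrt3\,XY+Y^2$ is universal over $K$.
\end{thm}

This field has only two square classes of totally positive units. Thus the converse of \cite[Proposition 1.3]{DKM} is false, as was suspected there.

We do not prove that \emph{every} infinite totally real subfield of $\Q^{(d)}$ lacks a universal lattice. The cases that remain are described in Subsection \ref{sec:questions}.

\section{Quadratic lattices and small integers}

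All fields in this paper, apart from local and finite fields, are subfields of $\overline\Q$. Let $K$ be totally real. We write $\alpha\succ0$ if $\alpha\in K$ is totally positive, and $\OO_K^+$ for the set of totally positive integers. We let $U_K$, $U_K^+$, and $U_K^2$ be the groups of units, totally positive units, and squares of units.

The \emph{house} $\|\alpha\|$ is the largest absolute value of a conjugate of $\alpha$. The \emph{absolute norm} is
\[
\N(\alpha)=|\N_{E/\Q}(\alpha)|^{1/[E:\Q]},
\]
where $E$ is any number field containing $\alpha$. It is multiplicative, and $1\leq\N(\alpha)\leq\|\alpha\|$ for non-zero $\alpha\in\OO_K$. Applying the AM--GM inequality to the conjugates of $\alpha/(\alpha+\beta)$ and $\beta/(\alpha+\beta)$ gives
\begin{equation}\label{eq:super}
\N(\alpha+\beta)\geq\N(\alpha)+\N(\beta)\qquad\text{for }\alpha,\beta\succ0.
\end{equation}

A \emph{quadratic lattice} $(\Lambda,Q)$ of rank $r$ over $K$ consists of a finitely generated $\OO_K$-module $\Lambda$ spanning $K^r$ and a quadratic form $Q$ on $K^r$ with $Q(\Lambda)\subseteq\OO_K$. We put
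\[
B(u,v)=\tfrac12\bigl(Q(u+v)-Q(u)-Q(v)\bigr),
\]
so that $2B(\Lambda,\Lambda)\subseteq\OO_K$. The lattice is
\begin{itemize}
\item \emph{classical} if $B(\Lambda,\Lambda)\subseteq\OO_K$,
\item \emph{positive definite} if $Q(v)\succ0$ for all $v\neq0$,
\item \emph{universal} if it is positive definite and $\OO_K^+\subseteq Q(\Lambda)$.
\end{itemize}
Quadratic forms correspond to the case $\Lambda=\OO_K^r$.

We shall use the following two results on units.

\begin{thm}\label{thm:known}
Let $K$ be a totally real field.
\begin{enumerate}[(a)]
\item \textup{\cite[Theorem 3.1]{DKMWY}} A positive definite lattice of rank $r\geq2$ over $K$ represents at most $2r-2$ classes of $U_K^+/U_K^2$. In particular, if this group is infinite, then $K$ has no universal lattice.
\item \textup{\cite[Theorem 1.4]{DKM}} The group $U_K^+/U_K^2$ is infinite for $K=\Q^{[2]}$ and for $K=\Q^{[3]}$.
\end{enumerate}
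\end{thm}

We also need the main theorem of \cite{DKM} in the slightly stronger form that its proof gives. We recall the argument.

\begin{lem}\label{lem:generate}
If a totally real field $K$ has a universal lattice, then there is $H>0$ such that $K$ is generated over $\Q$ by its integers of house at most $H$.
\end{lem}

\begin{proof}
Let $(\Lambda,Q)$ be universal, let $u_1,\dots,u_r\in\Lambda$ be an orthogonal basis of $K^r$, and put $c=\max_i\|Q(u_i)\|$. Choose $H\geq c$ such that $4c(2h+1)\leq(h/2)^2$ for all $h\geq H$. Let $K_0$ be the field generated by the integers of $K$ of house at most $H$. It contains the $Q(u_i)$.

Let $\alpha\in\OO_K$ have house $h>H$, and put $m=\lfloor h\rfloor+1$. Then $\alpha+m=Q(v)$ for some $v\in\Lambda$. The integers $\beta_i=2B(u_i,v)$ satisfy
\[
\alpha+m=\sum_{i=1}^r\frac{\beta_i^2}{4Q(u_i)}.
\]
Hence $\|\beta_i\|^2\leq4c(2h+1)$, and so $\|\beta_i\|\leq h/2$. By induction on $n$, all integers of $K$ of house at most $2^nH$ lie in $K_0$. Thus $K_0=K$.
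\end{proof}

\section{Elements of almost minimal norm}

In this section we prove Theorem \ref{thm:local}. Two of the ingredients are familiar over number fields. Forcing vectors to be orthogonal by the Cauchy--Schwarz inequality is a standard way to bound ranks; see, e.g., \cite{BK}. Descending on the norm after correcting signs by a unit goes back to Siegel \cite{Si}, and was recently used in work on Kitaoka's conjecture \cite{KKOY,KK}.

\begin{lem}\label{lem:classes}
Let $(\Lambda,Q)$ be a classical positive definite lattice of rank $r$ over a totally real field $K$. Let $I$ be an ideal of finite index in $\OO_K$, and put
\[
\mu=\inf\{\N(x)\mid0\neq x\in I\}.
\]
Then the non-zero elements $x\in I\cap Q(\Lambda)$ with $\N(x)^2<\mu^2+1$ lie in finitely many classes of $K^\times/K^{\times2}$.
\end{lem}

\begin{proof}
Let $x=Q(v)$ and $x'=Q(v')$ be two such elements in different square classes, and suppose that $v\equiv v'\pmod{I\Lambda}$. Since the lattice is classical,
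\[
b=B(v,v')=x+B(v,v'-v)\in I.
\]
The integer $D=xx'-b^2$ is non-zero, as $xx'$ is not a square. It is totally positive, as $xD=Q(xv'-bv)$. If $b\neq0$, then \eqref{eq:super} gives
\[
\N(x)\N(x')=\N(b^2+D)\geq\N(b)^2+\N(D)\geq\mu^2+1,
\]
contrary to the assumption on $x$ and $x'$. Hence $v$ and $v'$ are orthogonal.

It follows that the vectors in one coset of $I\Lambda$ account for at most $r$ square classes. There are finitely many cosets, because $\Lambda/I\Lambda$ is a finitely generated module over the finite ring $\OO_K/I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Suppose that $K$ has a classical universal lattice. Let $W$ be the set of valuations $w$ of $K$ above $p$, normalized by $w(p)=1$, and let $w_0\in W$ have finite residue field. As $w_0$ is discrete, the ideals
\[
I_m=\{x\in\OO_K\mid w_0(x)\geq m\},\qquad m\geq1,
\]
have finite index. Put $\mu_m=\inf\{\N(x)\mid0\neq x\in I_m\}$.

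Since $K$ has infinite degree, Lemma \ref{lem:generate} gives $H$ such that infinitely many integers of $K$ have house at most $H$. Two of them are congruent modulo $I_m$, and so $\mu_m\leq2H$. The non-decreasing sequence $(\mu_m)$ therefore has a finite limit $\mu_\infty$. Fix $m$ with $\mu_\infty^2<\mu_m^2+1$, and let
\[
S=\{x\in I_m\cap\OO_K^+\mid\N(x)^2<\mu_m^2+1\}.
\]
For every $m'\geq m$, the ideal $I_{m'}$ contains a non-zero $x$ with $\N(x)^2<\mu_m^2+1$, and a unit multiple of $x$ lies in $S$. Thus $w_0$ is unbounded on $S$. By Lemma \ref{lem:classes}, there is $n$ such that $S$ meets fewer than $n$ square classes.

We claim that the functions $f_x\colon W\to\Q$, $w\mapsto w(x)$, for $x\in S$, span a $\Q$-vector space of infinite dimension. Otherwise the space is spanned by the $f_x$ with $x\in S\cap E$, for some number field $E\subseteq K$. Then $w(x)=w_0(x)$ for all $x\in S$ and all $w\in W$ that agree with $w_0$ on $E$. Fix $x\in S$ and put $E'=E(x)$. Every valuation of $E'$ above $w_0|_E$ extends to $K$, and so takes the value $w_0(x)$ at $x$. The local degrees of these valuations over $\Q_p$ add up to at least $[E':E]$. Since $x$ is integral, the exponent of $p$ in $\N_{E'/\Q}(x)$ is at least $[E':E]\,w_0(x)$, whence
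\[
\N(x)\geq p^{\,w_0(x)/[E:\Q]}.
\]
But $\N$ is bounded on $S$ and $w_0$ is not. This proves the claim.

Consequently, there are $w_1,\dots,w_n\in W$ and $x_1,\dots,x_n\in S$ with
\[
\Delta=\bigl|\det\bigl(w_i(x_j)\bigr)_{i,j}\bigr|\neq0.
\]
Keep the $w_i$ fixed. As they are discrete, the possible values of $\Delta$ have a common denominator, and so we may choose the $x_j$ with $\Delta$ positive and minimal.

By the choice of $n$, we have $x_jx_k=y^2$ for some $j\neq k$ and $y\in\OO_K$. Choose a unit $\eta$ with $z=\eta y\succ0$. Then
\[
f_z=\tfrac12(f_{x_j}+f_{x_k})\qquad\text{and}\qquad\N(z)^2=\N(x_j)\N(x_k),
\]
and so $z\in S$. Replacing $x_j$ by $z$ changes $\Delta$ to $\Delta/2$, a contradiction.
\end{proof}

\section{Unit signatures in infinite extensions}

For a totally real field $K$, let
\[
C_K=K^\times/\{\eta\alpha\mid\eta\in U_K,\ \alpha\succ0\}.
\]
This is an $\F_2$-vector space, and it is trivial exactly when $K$ has units of all signatures. The inequality in the next lemma is due to Edgar, Mollin, and Peterson \cite[Theorem 2.1]{EMP}.

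\begin{lem}\label{lem:norm}
Let $E\subseteq E'$ be totally real number fields. Then $|C_E|=|U_E^+/U_E^2|$, and the norm induces a surjection $C_{E'}\to C_E$. In particular, $|C_{E'}|\geq|C_E|$.
\end{lem}

\begin{proof}
The signature map $U_E/U_E^2\to\{\pm1\}^{[E:\Q]}$ has kernel $U_E^+/U_E^2$ and, by weak approximation, cokernel $C_E$. Its source and target have the same order by Dirichlet's unit theorem. This gives the first statement.

The norm preserves units and total positivity. Given $x\in E^\times$, pick one extension $\sigma'$ to $E'$ of each embedding $\sigma\colon E\to\R$. Choose $y\in E'$ that has the sign of $\sigma(x)$ at each $\sigma'$ and is positive at all other embeddings. Then $x\N_{E'/E}(y)\succ0$.
\end{proof}

For a pro-$2$ group $\Gamma$, we denote by $\Phi(\Gamma)$ its Frattini subgroup and by $\rk\Gamma=\dim_{\F_2}\Gamma/\Phi(\Gamma)$ its least number of topological generators. We use two standard facts. First, the Galois group of a pro-$2$ extension of a number field that is unramified outside a finite set of primes is finitely generated, because the extension has only finitely many quadratic subextensions. Second, a pro-$2$ quotient of a closed subgroup of a profinite group $G$ is a quotient of a closed subgroup of a Sylow $2$-subgroup of $G$.

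We write $\widetilde K$ for the Galois closure of $K$ over $\Q$.

\begin{prop}\label{prop:exponent}
Let $K$ be a totally real field such that the Sylow $2$-subgroups of $\Gal(\widetilde K/\Q)$ have finite exponent. Suppose that $U_K^+/U_K^2$ is finite.
\begin{enumerate}[(a)]
\item For every subfield $K'\subseteq K$, we have $|U_{K'}^+/U_{K'}^2|\leq|U_K^+/U_K^2|$.
\item If $2^\infty\mid[K:\Q]$, or if $U_K^+=U_K^2$, then $K$ has units of all signatures.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Put $n=|U_K^+/U_K^2|$, and suppose that $K'$ contains $n+1$ totally positive units in distinct square classes. They generate a number field $E_0$ with $|U_{E_0}^+/U_{E_0}^2|>n$. The map $U_{E_0}^+/U_{E_0}^2\to U_K^+/U_K^2$ is not injective, and so $K$ contains a quadratic extension $E_1=E_0(\sqrt{\varepsilon_0})$ with $\varepsilon_0\in U_{E_0}^+$. By Lemma \ref{lem:norm}, we again have $|U_{E_1}^+/U_{E_1}^2|>n$. Continuing, we obtain an infinite tower of quadratic extensions
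\[
E_0\subset E_1\subset E_2\subset\dots\subset K,\qquad E_{i+1}=E_i(\sqrt{\varepsilon_i}),\quad\varepsilon_i\in U_{E_i}^+.
\]
Its Galois closure over $E_0$ is a pro-$2$ extension, unramified outside $2$ and contained in $\widetilde K$. The Galois group is thus an infinite, finitely generated pro-$2$ group of finite exponent. No such group exists, by Zelmanov's solution of the restricted Burnside problem \cite{Zel}. (For this finiteness property of extensions of bounded exponent, see also \cite{Cas} and \cite[Proposition 2.1]{SK}.)

(b) By (a) and Lemma \ref{lem:norm}, $|C_E|\leq n$ for all number fields $E\subseteq K$. This settles the case $n=1$.

Suppose that $2^\infty\mid[K:\Q]$, and let $x\in K^\times$. Choose a number field $E\subseteq K$ containing $x$ with $|C_E|$ maximal, and an extension $E'\subseteq K$ of $E$ of even degree. The surjection $C_{E'}\to C_E$ is then bijective. It maps the class of $x$ to the class of $x^{[E':E]}$, which is trivial. Hence $x$ is trivial in $C_{E'}$, and so in $C_K$.
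\end{proof}

For Galois extensions, we can also allow solvable Sylow subgroups, by which we mean those of finite derived length. We need the vanishing of the rank gradient for solvable pro-$2$ groups. Statements of this kind are well known, and we include a proof.

\begin{lem}\label{lem:gradient}
Let $\Gamma$ be an infinite, finitely generated, solvable pro-$2$ group, and let $t\geq0$. Then $\Gamma$ has an open normal subgroup $H$ with $\rk H<[\Gamma:H]-t$.
\end{lem}

\begin{proof}
Let $D$ be the last infinite term of the closed derived series. Intersecting $D$ with an open normal subgroup that meets the finite group $[D,D]$ trivially, we get an infinite abelian closed normal subgroup $A$ of $\Gamma$. Hence there are open normal subgroups $H$ with $[AH:H]=2^s$ arbitrarily large. Fix one. By Schreier's bound,
\[
m=\rk(AH)\leq2^{-s}[\Gamma:H]\rk\Gamma.
\]
Choose $a_1,\dots,a_s\in A$ generating $AH/H$. Then $AH$ is generated by the $a_i$ together with some $h_1,\dots,h_m\in H$.

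We now work in the finite group $AH/\Phi(H)$. Let $V=H/\Phi(H)$, let $A_0$ be generated by the $a_i$, and let $V_0\subseteq V$ be generated by the $h_j$ and the commutators $[h_j,a_i]$. These commutators come from $A$, so they commute with $A_0$, and therefore $A_0$ normalizes $V_0$. It follows that $AH/\Phi(H)=A_0V_0$, and so $V=(A_0\cap V)V_0$. As $A_0$ is abelian, $A_0\cap V$ can be generated by $s$ elements. Thus
\[
\rk H+t\leq m(s+1)+s+t\leq2^{-s}\bigl((s+1)\rk\Gamma+s+t\bigr)[\Gamma:H],
\]
which is less than $[\Gamma:H]$ for large $s$.
\end{proof}

\begin{prop}\label{prop:solvable}
Let $K$ be a totally real Galois extension of a number field $F$. Suppose that $2^\infty\mid[K:\Q]$, that the Sylow $2$-subgroups of $\Gal(K/F)$ are solvable, and that $U_K^+/U_K^2$ is finite. Then $K$ has units of all signatures.
\end{prop}

\begin{proof}
Let $t=\dim_{\F_2}U_K^+/U_K^2$, and suppose that $x\in K^\times$ is non-trivial in $C_K$. Take a finite Galois extension $E_1\subseteq K$ of $F(x)$ whose Galois group has a Sylow $2$-subgroup of order greater than $t$, and let $E_0$ be the fixed field of this subgroup. Let $T$ consist of the primes of $E_0$ that divide $2$ or ramify in $E_1$. Let $E_\infty$ be the maximal pro-$2$ extension of $E_0$ inside $K$ that is unramified outside $T$. Then $\Gamma=\Gal(E_\infty/E_0)$ is finitely generated and solvable, and it has more than $t$ elements.

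Let $H$ be an open normal subgroup of $\Gamma$ with fixed field $E$, and put $G=\Gamma/H$. By Lemma \ref{lem:norm}, the class of $x$ in $C_{E_0}$ is the norm of some $y\in C_E$. As $x$ is non-trivial in $C_E$, the element $\Sigma=\sum_{g\in G}g$ does not annihilate $y$. Since $G$ is a $2$-group, every non-zero left ideal of $\F_2[G]$ contains a non-zero $G$-fixed element, and the only such element is $\Sigma$. Therefore the annihilator of $y$ is zero, and
\[
\dim_{\F_2}U_E^+/U_E^2=\dim_{\F_2}C_E\geq|G|.
\]
The kernel of $U_E^+/U_E^2\to U_K^+/U_K^2$ thus has dimension at least $|G|-t$. If a unit $\varepsilon$ represents a class in this kernel, then the Galois closure of $E(\sqrt\varepsilon)$ over $E_0$ lies in $K$ and is a $2$-extension unramified outside $T$. So $\sqrt\varepsilon\in E_\infty$, and Kummer theory gives
\[
\rk H\geq[\Gamma:H]-t.
\]
If $\Gamma$ is finite, this fails for $H=1$. If $\Gamma$ is infinite, it contradicts Lemma \ref{lem:gradient}.
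\end{proof}

\section{Composita of fields of bounded degree}

We can now prove the general form of Theorem \ref{thm:main}.

\begin{thm}\label{thm:general}
Let $K$ be a totally real field, and consider the following conditions.
\begin{enumerate}
\item[(E)] The Sylow $2$-subgroups of $\Gal(\widetilde K/\Q)$ have finite exponent.
\item[(S)] $K$ is Galois over a number field, with solvable Sylow $2$-subgroups.
\end{enumerate}
Then:
\begin{enumerate}[(a)]
\item If \textup{(E)} holds and $U_{K'}^+/U_{K'}^2$ is infinite for some subfield $K'\subseteq K$, then $U_K^+/U_K^2$ is infinite and $K$ has no universal lattice.
\item If \textup{(E)} or \textup{(S)} holds, $2^\infty\mid[K:\Q]$, and all local degrees of $K$ above some prime are finite, then $K$ has no classical universal lattice.
\end{enumerate}
\end{thm}

\begin{proof}
Part (a) follows from Proposition \ref{prop:exponent}(a) and Theorem \ref{thm:known}(a).

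In part (b), suppose that $K$ has a classical universal lattice. Then $U_K^+/U_K^2$ is finite by Theorem \ref{thm:known}(a). By Proposition \ref{prop:exponent}(b) or Proposition \ref{prop:solvable}, $K$ has units of all signatures. Valuations of finite local degree are discrete and have finite residue field, and so this contradicts Theorem \ref{thm:local}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The group $\Gal(\Q^{(d)}/\Q)$ embeds in a product of copies of the symmetric group $S_d$, and so $K$ satisfies (E). All local degrees of $K$ are finite, because $\Q_p$ has only finitely many extensions of degree at most $d$. Now apply Theorems \ref{thm:general} and \ref{thm:known}(b).
\end{proof}

\begin{cor}\label{cor:six}
Let $K$ be a totally real field of infinite degree. Suppose that $K\subseteq\Q^{[2^k]}$ for some $k$, or that $K\subseteq\Q^{(6)}$ and $K/\Q$ is Galois. Then $K$ has no classical universal lattice.
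\end{cor}

\begin{proof}
By Theorem \ref{thm:main}(b), we may assume that $2^\infty\nmid[K:\Q]$. We are then in the second case, and there is a number field $F\subseteq K$ such that every finite quotient $G$ of $\Gal(K/F)$ has odd order.

Such a group $G$ is a quotient of a subgroup $H$ of some $S_6^n$. If $H$ is chosen minimal, then the kernel lies in the Frattini subgroup of $H$. A finite group and its Frattini quotient have orders with the same prime divisors, and so $|H|$ is odd. The projections of $H$ to $S_6$ have order dividing $45$ and are therefore abelian. Hence $K/F$ is abelian of bounded exponent. Such a field has the Northcott property \cite[Theorem 1]{BZ}, and so it has no universal lattice by Lemma \ref{lem:generate}.
\end{proof}

When $d$ is coprime to $6$, we have no supply of totally positive units in $\Q^{[d]}$. Instead, we use the fact that Lemma \ref{lem:generate} is easier to contradict than the Northcott property is to prove: it suffices to find one non-trivial automorphism that fixes all the integers of small house. We obtain it from a central element of an inertia group. Central elements play a similar role in the height bounds of Amoroso, David, and Zannier \cite{ADZ}.

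\begin{prop}\label{prop:central}
Suppose that $d$ has a prime divisor $p$ such that, in every group of order $d$, the Sylow $p$-subgroup is a direct factor. Then there is no universal lattice over $\Q^{[d]}$.
\end{prop}

\begin{proof}
Suppose that there is one, and let $H$ be as in Lemma \ref{lem:generate}. Choose a prime $\ell>(2H)^d$ with $\ell\equiv1\pmod{2d}$. The subfield $k$ of degree $d$ of the $\ell$-th cyclotomic field is totally real, and so $k\subseteq\Q(x_1,\dots,x_n)$ for some integers $x_j\in\Q^{[d]}$ of house at most $H$. These lie in a compositum $E$ of finitely many totally real Galois fields $F_i$ of degree $d$.

The group $\Gal(E/\Q)$ has exponent dividing $d$, so $\ell$ is tamely ramified in $E$. An inertia group above $\ell$ is thus cyclic of order dividing $d$. It maps onto $\Gal(k/\Q)$, hence isomorphically. Let $\tau$ generate its Sylow $p$-subgroup, of order $p^a$, and put $\sigma=\tau^{p^{a-1}}$.

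If $\sigma$ acts non-trivially on $F_i$, then $\tau|_{F_i}$ has order $p^a$ and generates the Sylow $p$-subgroup of $\Gal(F_i/\Q)$. This subgroup is then a cyclic direct factor, and so it is central. Therefore $\sigma$ is central in $\Gal(E/\Q)$, and it lies in the inertia group of every prime above $\ell$. It follows that $(\sigma x-x)^d\in\ell\OO_E$ for all $x\in\OO_E$.

As $\sigma$ is non-trivial on $k$, it moves some $x_j$. Then
\[
\ell^{1/d}\leq\N(\sigma x_j-x_j)\leq2H,
\]
contrary to the choice of $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:galois}]
If a prime $p$ divides $d$, then $\Q^{[p]}\subseteq\Q^{[d]}$. Indeed, any totally real cyclic field of degree $p$ can be composed with a linearly disjoint totally real cyclic field of degree $d/p$. So Theorem \ref{thm:main}(a) applies when $2\mid d$ or $3\mid d$. Prime powers are covered by Proposition \ref{prop:central}.

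Erd\H os and P\'alfy \cite{EP} proved that every odd $d$ outside a set of density zero has a prime divisor $p$ such that every group of order $d$ has a direct factor of order $p$. Applying this to the cyclic group shows that $p^2\nmid d$. The direct factor is therefore the Sylow $p$-subgroup, and Proposition \ref{prop:central} applies again.
\end{proof}

\section{A field with only non-classical universal lattices}

Let $K$ be the field from Theorem \ref{thm:example}, and let $w_0$ be the valuation induced by $K\subseteq\Q_{13}$. Totally real subfields of $p$-adic fields were used in \cite{DGMY} to realize small Pythagoras numbers. As there, Hensel's lemma provides many square roots:
\begin{equation}\label{eq:sqrt}
\parbox{0.8\textwidth}{if $\beta\in\OO_K^+$ is coprime to $13$ and its residue at $w_0$ is a square in $\F_{13}$, then $\sqrt\beta\in\OO_K$.}
\end{equation}
Indeed, $\sqrt\beta$ is totally real, lies in $\Q_{13}$, and generates a field unramified at $13$. In particular, $K$ contains $\sqrt3$, as well as $\sqrt\ell$ for every prime $\ell\equiv1\pmod{13}$, and so it has infinite degree.

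The proof of the next lemma adapts R.~M.~Robinson's method of perturbing Chebyshev polynomials \cite{Rob}.

\begin{lem}\label{lem:twosquares}
If $\alpha\in\OO_K^+$ is not a unit, then $4\alpha=t^2+y^2$ for some $t,y\in\OO_K$.
\end{lem}

\begin{proof}
Let $E=\Q(\alpha)$. Over $\F_{13}$ we have $t^2+y^2=(t+5y)(t-5y)$, and so every element of $\F_{13}$ has the form $t^2+y^2$ with $y\neq0$. By the Chinese remainder theorem, there is $t_0\in\OO_E$ such that $4\alpha-t_0^2$ is coprime to $13$ and has square residue at $w_0$. (At the other primes above $13$, one of the residues $0$ and $1$ will do for $t_0$.)

Let $q$ be a large power of $13$ such that $\F_q$ contains the quadratic extension of each residue field of $E$ above $13$. Let $D\in\OO_E[X]$ be the Dickson polynomial defined by
\[
D(z+\alpha/z)=z^q+(\alpha/z)^q.
\]
It is monic of degree $q$, and $D\equiv X^q\pmod{13}$. For an embedding $\sigma\colon E\to\R$, put $\rho_\sigma=\sqrt{\sigma(\alpha)}$. Then
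\begin{equation}\label{eq:cheb}
(\sigma D)(2\rho_\sigma\cos\theta)=2\rho_\sigma^q\cos q\theta.
\end{equation}

Every box $\prod_\sigma(-R_\sigma,R_\sigma)\subseteq E\otimes\R$ of sufficiently large volume meets all residue classes of $\OO_E$ modulo $13$. To see this, use Dirichlet's unit theorem to multiply the box by a unit so that all its sides become long; this only permutes the residue classes. Since $\alpha$ is not a unit, $\prod_\sigma\rho_\sigma>1$. For $q$ large enough, we can therefore find $c_0,c_1\in\OO_E$ with
\[
c_0\equiv-2t_0,\quad c_1\equiv1\pmod{13},\qquad|\sigma(c_0)|<\rho_\sigma^q,\quad|\sigma(c_1)|<\tfrac12\rho_\sigma^{q-1}\quad\text{for all }\sigma.
\]
Put $P=D+c_1X+c_0$. By \eqref{eq:cheb}, the signs of $\sigma P$ alternate at the points $2\rho_\sigma\cos(j\pi/q)$, $0\leq j\leq q$. So all roots of $\sigma P$ lie in $(-2\rho_\sigma,2\rho_\sigma)$. Thus every root $t$ of $P$ is a totally real algebraic integer with $4\alpha-t^2\succ0$.

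Modulo $13$ we have $P\equiv X^q+X-2t_0$ and $P'\equiv1$. Hence $E(t)/E$ is unramified above $13$ for every root $t$. By Hensel's lemma, there is a root $t\in\Z_{13}$ with the same residue at $w_0$ as $t_0$. This root lies in $\OO_K$.

Suppose that $t^2\equiv4\alpha$ modulo some prime of $E(t)$ above $13$. Then the residue of $t$ lies in $\F_q$, and so $0=P(t)\equiv2(t-t_0)$. This gives $t_0^2\equiv4\alpha$ modulo that prime, contrary to the choice of $t_0$. So $4\alpha-t^2$ is coprime to $13$, and it is a square in $\OO_K$ by \eqref{eq:sqrt}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
All valuations of $K$ above $13$ are unramified, hence discrete, and $w_0$ has residue field $\F_{13}$. Given $x\in K^\times$, choose a positive rational multiple $b\in13\OO_K$ of $x$ all of whose conjugates have absolute value greater than $2$. Then $b^2-4\succ0$ and $b^2-4\equiv9\pmod{13}$. By \eqref{eq:sqrt}, $K$ contains the unit $\eta=(b+\sqrt{b^2-4})/2$. As $\eta b=\eta^2+1$, we have $\eta x\succ0$. So $K$ has units of all signatures, and Theorem \ref{thm:local} applies.

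The form $Q=X^2+\sqrt3\,XY+Y^2$ is positive definite, since
\[
4Q=(2X+\sqrt3\,Y)^2+Y^2.
\]
The residue of $2+\sqrt3$ at $w_0$ is $6$ or $11$, and neither is a square in $\F_{13}$. By \eqref{eq:sqrt}, the group $U_K^+/U_K^2$ therefore consists of the classes of $1=Q(1,0)$ and $2+\sqrt3=Q(1,1)$. So $Q$ represents all totally positive units.

If $\alpha\in\OO_K^+$ is not a unit, take $t,y$ from Lemma \ref{lem:twosquares} and put $x=(t-\sqrt3\,y)/2$. Then $Q(x,y)=\alpha$. This equation is monic in $x$, and so $x\in\OO_K$.
\end{proof}

\subsection{Questions}\label{sec:questions}

The Northcott property for $\Q^{(d)}$ would give a negative answer to the following question.

\begin{ques}
Does any totally real subfield $K\subseteq\Q^{(d)}$ of infinite degree have a universal lattice?
\end{ques}

By Theorem \ref{thm:known}(a) and Proposition \ref{prop:exponent}(a), a universal lattice of rank $r\geq2$ would force $|U_E^+/U_E^2|\leq2r-2$ for every number field $E\subseteq K$. If the lattice is classical, then Theorem \ref{thm:local} and Proposition \ref{prop:exponent}(b) show in addition that $K$ is a union of odd degree extensions of a single number field, and that $U_K^+\neq U_K^2$. Among the fields $\Q^{[d]}$, the first that our results do not cover is $\Q^{[55]}$, since Proposition \ref{prop:central} applies to $d=35$.

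Theorem \ref{thm:example} shows that one valuation of finite local degree does not prevent the existence of a universal lattice. It leaves the following open.

\begin{ques}
Can a totally real field of infinite degree have a universal lattice if its local degrees above some prime are bounded?
\end{ques}

\end{document}
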